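# Exact antiferromagnetic signatures of tunable geometric frustration in ultracold fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small clusters indicate that geometric frustration raises the double occupancy of the half-filled Hubbard model at weak coupling and low entropy. We prove this on the infinite lattice, down to the ground state, and find its law. For a weak diagonal hopping $t'=\alpha t$, the enhancement at entropy $s$ is $(U/t)\,\alpha^2\ln^2(\alpha+s)/(6\pi^6)$ to leading order. It comes from long-ranged antiferromagnetic correlations and is absent in dynamical mean-field theory. Near maximal entropy, a band-shape effect reverses its sign. We then eliminate bandwidth effects exactly by comparing $U$ with $-U$ on the same lattice. This second signal vanishes on bipartite lattices and is positive at weak coupling for every frustration and every entropy $0<s<\ln4$. Its integral over an interaction ramp of any size is nonnegative and equals an integrated gain in adiabatic cooling.

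---

Two features make the half-filled square lattice prone to antiferromagnetism: its Fermi surface is perfectly nested, and it runs through the van Hove points. Together they cause the staggered susceptibility of the free gas to diverge as $\ln^2T$ [1]. Hopping along one diagonal spoils both and frustrates antiferromagnetic (AF) order [2]. It also widens and reshapes the band, so magnetic and nonmagnetic effects appear together.

Optical lattices realize this interpolation between square and triangular geometry [3]. Chang, Scalettar, Gorelik, and Blümer [4] proposed using it to detect AF correlations through the double occupancy $D$. They compensated for the bandwidth by rescaling the interaction. In quantum Monte Carlo data for $8\times8$ clusters, the curves $D(s)$ then collapsed at entropies $s\gtrsim\ln2$, while frustration raised $D$ at lower entropy and weak coupling. Related effects appear in dual-fermion, Lanczos, and tensor-network studies [5–7]. All this evidence is numerical. The rigorous bounds of Ref. [8] fix the ground-state energy up to $O(U^{4/3}|\ln U|)$, which is too coarse to see the effect. We know of no earlier proof of the enhancement or formula for its size.

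We consider the same model,

$$
H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.})-\alpha t\sum_{\langle\langle ij\rangle\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.})+U\sum_i\delta n_{i\uparrow}\delta n_{i\downarrow},\tag{1}
$$

where $\delta n=n-\frac12$, the second sum runs over $(1,1)$ diagonals, and $0\le\alpha\le1$. We set $t=k_B=1$.

We have two aims. The first is to prove and quantify the signature of Ref. [4]. The second is to find a comparison that needs no rescaling and can be controlled at all couplings.

All results concern the infinite lattice at half filling. Let $F(T,U)$ be the free energy per site. The energy and double occupancy at entropy $s$ per site are

$$
E(s,U)=\sup_{T>0}[F(T,U)+Ts],\qquad D(s,U)=\tfrac14+\partial_UE .
$$

Equivalently, $E$ is the least energy among half-filled translation-invariant states of entropy at least $s$, so it is concave in $U$. At a kink, either one-sided derivative may be used. Following Ref. [4], we write $D_\alpha$ for $D$ at $U=ut_\alpha$, where $t_\alpha=\sqrt{1+\alpha^2/2}$. Proofs are in the Supplemental Material.

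*Results at weak coupling* – Our main result is the following law.

**Theorem 1.** *There are $\alpha_0,s_0>0$ such that, for $0<\alpha\le\alpha_0$ and $0\le s\le s_0$,*

$$
\lim_{u\downarrow0}\frac{D_\alpha-D_0}{u}=\alpha^2\left[\frac{\ell^2}{6\pi^6}+O(\ell^{3/2})\right]>0,\qquad \ell=\ln\frac1{\alpha+s}.\tag{2}
$$

*The constant in the error term is absolute, and the limit is uniform in $s$. Hence, for each such $\alpha$, there is one interval $0<u<u_0(\alpha)$ on which frustration raises $D$ at every entropy in $[0,s_0]$, including the ground state.*

The proof identifies the mechanism. Let $g(\mathbf r,\tau)$ be the free propagator of the square lattice. Then $g^2$ is its staggered spin correlation function. Frustration moves the van Hove points away from the Fermi level by about $4\alpha/\ell$, and thereby changes the propagator by an amount $\bar d(\mathbf r,\tau)$. The leading term of Eq. (2) is

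$$
4\int_0^{1/2T}d\tau\sum_{\mathbf r}g^2\,\bar d^{\,2}.
$$

It is a positively weighted sum of the AF correlations that frustration destroys.

For $s\ge\alpha$, the free staggered susceptibility $\chi_{\rm AF}=\int_0^{1/T}d\tau\sum_{\mathbf r}g^2$ is $\ell^2/4\pi^2$ to leading order. Equation (2) then reads

$$
D_\alpha-D_0\simeq\frac{2}{3\pi^4}\,u\,\alpha^2\chi_{\rm AF}.
$$

No fixed finite set of distances $\mathbf r$ contributes to the $\ell^2$ term. In particular, it is absent in dynamical mean-field theory, which keeps only $\mathbf r=0$ at this order [9]. Nor can a bandwidth correction remove it, since changing $t_\alpha$ by $O(\alpha^2)$ changes the bracket in Eq. (2) only by $O(1)$.

*Results at high entropy* – The collapse seen in Ref. [4] is close but not exact. Put $\varsigma=\ln4-s$ and $a=1+u^2/32$.

**Theorem 2.** *For every $0<\alpha\le1$ and $u>0$, as $\varsigma\to0$,*

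$$
D_\alpha-D_0=-\frac{3\alpha^2(4-\alpha^2)}{1024\,t_\alpha^4}\,\frac{u\,\varsigma^{3/2}}{a^{5/2}}+O(\varsigma^2).\tag{3}
$$

This term comes from the fourth moment of the band, which the rescaling does not fix. Its sign is opposite to that of Eq. (2). At weak coupling and weak frustration, the rescaled curves must therefore change order as the entropy falls.

*Reversing the interaction* – There is also a reference system that needs no rescaling. Apply $c_{\mathbf r\downarrow}\to(-1)^{x+y}c^\dagger_{\mathbf r\downarrow}$ to the model with interaction $-U$. The result is a repulsive model in which the diagonal hopping of the down spins has changed sign. This partner has the same hopping magnitudes and the same free thermodynamics as Eq. (1), but its two spin species are perfectly nested for every $\alpha$. Its double occupancy is $\frac12-D(s,-U)$. The excess of the frustrated model over its partner is thus

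$$
W(s,U)=D(s,U)+D(s,-U)-\tfrac12 .
$$

On a bipartite lattice $W$ vanishes identically, whatever the band. This is the familiar particle-hole symmetry, which has been tested with cold atoms [10].

**Theorem 3.** *Let $0<\alpha\le1$.*

*(a) For every $U>0$ and $0\le s<\ln4$,*

$$
\int_0^UW(s,U')\,dU'=E(s,U)-E(s,-U)\ge0.\tag{4}
$$

*(b) For every $0<s<\ln4$, $W=YU^2+O(U^4)$ with $Y=Y(\alpha,s)>0$.*

*(c) For every $u=U/t_\alpha>0$, as $\varsigma\to0$,*

$$
W=C_\alpha\,\varsigma^4\,\frac{u^2}{a^5}\left(3-\frac{5u^2}{32}\right)+O(\varsigma^{9/2}),\qquad C_\alpha>0.\tag{5}
$$

Part (b) covers the triangular lattice and has no entropy threshold. Part (c) gives an enhancement, at sufficiently high entropy, for all $U<\sqrt{96/5}\,t_\alpha\approx4.38\,t_\alpha$. Part (a) is a short consequence of the known positivity of the attractive model [11,12].

*Results at strong coupling* – Reference [4] found that the enhancement fades at large $U$. Both signals obey sum rules:

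$$
\int_0^\infty W\,dU=0,\qquad \int_0^\infty(D_\alpha-D_0)\,du=E_0(s,0)-\frac{E_\alpha(s,0)}{t_\alpha}.\tag{6}
$$

For $0<s<\ln4$, the first rule and Theorem 3(b) force $W$ to turn negative at stronger coupling. The second shows that the total area between the rescaled curves is fixed by free fermions. The magnetic information lies in how that area is distributed over $u$.

*Adiabatic cooling* – An interaction ramp at fixed entropy can cool the gas [13], and simulations suggest that frustration helps [4,5]. Since $T=\partial_sE$ and $E(\ln4,U)=0$, Eq. (4) gives

$$
\int_s^{\ln4}\big[T(s',-U)-T(s',U)\big]\,ds'=\int_0^UW(s,U')\,dU'\ge0 .
$$

Start the frustrated gas and its partner at $U=0$ with equal entropies, and hence equal temperatures. After a ramp to any $U$, the frustrated gas is at least as cold, on average over every entropy window $[s,\ln4]$. The integrated temperature difference equals the integrated excess of double occupancy.

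*Conclusions* – The enhancement of $D$ by frustration survives the thermodynamic and zero-temperature limits, and it is governed by long-ranged AF correlations. Reversing the interaction gives a second signal with an exact null value and a definite integrated sign at all couplings.

Theorem 1 is asymptotic. Its thresholds are not explicit and its leading coefficient is small, so it does not replace simulations at $u=4$ or locate the onset near $\ln2$. Extending Eq. (2) to an inequality for all $\alpha\le1$ remains open.

## Supplemental Material

We write $X\lesssim Y$ for $X\le CY$ with an absolute constant, and $\int_k$ for the zone average. Let $\beta=1/T$, $f(x)=1/(1+e^{\beta x})$, and

$$
\gamma(x,\tau)=e^{-\tau x}[1-f(x)].
$$

Then $\gamma(x,\beta-\tau)=\gamma(-x,\tau)$, and $0\le\gamma\le e^{-\tau|x|}$ for $\tau\le\beta/2$. The dispersion is $\xi_k=-2\cos k_x-2\cos k_y-2\alpha\cos(k_x+k_y)-\mu$. For the half-filled free gas, define

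$$
A_\alpha(T)=\int_0^\beta d\tau\sum_{\mathbf r}G(\mathbf r,\tau)^2G(\mathbf r,\beta-\tau)^2,\qquad G=\int_ke^{ik\cdot\mathbf r}\gamma(\xi_k,\tau).
$$

This is the usual second-order diagram [9].

For $\alpha\le1/4$, the critical points of $\xi$ are uniformly nondegenerate. Hence

$$
\text{an energy window of width }y\text{ holds a fraction }\lesssim y\ln(2+1/y)\text{ of the zone.}\tag{S1}
$$

With the Hausdorff–Young inequality, this bounds the sum over $\mathbf r$ by $C[\ln(2+\tau)/(1+\tau)]^3$ for $\tau\le\beta/2$. So $A_\alpha$ is continuous down to $T=0$.

### A. Weak coupling, uniformly in temperature

**Lemma.** *Fix $\alpha\le1/4$ and a small $s_0$. Let $T_s$ be the temperature of the free gas at entropy $s$. Uniformly in $0\le s\le s_0$,*

$$
D(s,U)=\tfrac14-UA_\alpha(T_s)+o(U)\qquad(U\downarrow0).
$$

*Proof.* Work on a torus at $0<T\le1$, with $\mu$ chosen so that $\langle\delta n_{i\sigma}\rangle=0$. All bounds are meant after the infinite-volume limit and are uniform in $T$.

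*An exact formula.* As in Mori's formalism [14], give odd operators the scalar product $(X,Y)=\langle X^\dagger Y+YX^\dagger\rangle$. The map $\mathcal LX=[X,H-\mu\hat N]$ is self-adjoint, and $\langle X^\dagger Y\rangle=(X,f(\mathcal L)Y)$. Let $c_k=c_{k\uparrow}$, and let $B_k$ be the Fourier transform of $B_i=c_{i\uparrow}\delta n_{i\downarrow}$. Then

$$
\mathcal Lc_k=\xi_kc_k+UB_k,\qquad (c_k,B_k)=0,\qquad\|B_k\|^2=\tfrac14 .
$$

The kernel $\kappa(\omega,\xi)=[f(\xi)-f(\omega)]/(\omega-\xi)$ satisfies $0\le\kappa\lesssim1/(|\omega|+|\xi|)$, and

$$
[f(\mathcal L)-f(\xi_k)]c_k=-U\kappa(\mathcal L,\xi_k)B_k.\tag{S2}
$$

Let $\nu_k$ be the spectral measure of $\mathcal L$ in $B_k$. Taking the scalar product with $B_k$ gives

$$
\langle\delta n_\uparrow\delta n_\downarrow\rangle=\int_kJ_k,\qquad J_k=-U\int\nu_k(d\omega)\,\kappa(\omega,\xi_k).\tag{S3}
$$

Since $\kappa=\int_0^\beta\gamma(\omega,\tau)\gamma(\xi,\beta-\tau)\,d\tau$, inserting the free measure $\nu^0_k$ would give $-UA_\alpha(T)$. We now justify this replacement.

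*Static expectations.* By (S1) and (S2),

$$
\|f(\mathcal L)c_i-[f(\xi)c]_i\|^2\lesssim\int_k\min(1,U^2/\xi_k^2)\lesssim U^{2/3}.
$$

Insert this into $\langle c_i^\dagger Y\rangle=(f(\mathcal L)c_i,Y)$, and do the same for the adjoint and the other spin. This yields Wick's recursion with error $O(U^{1/3})$. Applied to the density, it shows that $\mu$ is within $O(U^{1/3})$ of its free value. Thus every monomial of degree at most four in site operators has its free expectation up to $O(U^{1/3})$.

*Spectral measures.* Under free evolution for a time $\theta$, the coefficients of a site operator have $\ell^1$ norm $\lesssim(1+|\theta|)^2$, by a weighted Parseval inequality. Those of $B_i$ therefore have norm $\lesssim(1+|\theta|)^6$. Commuting with the interaction multiplies this norm by at most a constant.

Odd monomials on disjoint sites anticommute, so the $\ell^1$ norm bounds the Hilbert norm of each Fourier component. Duhamel's formula and the static estimate now give

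$$
|\hat\nu_k(\theta)-\hat\nu^0_k(\theta)|\lesssim U^{1/3}(1+|\theta|)^7.\tag{S4}
$$

The measure $\nu_k^0$ is dominated by the distribution of $\xi_{k_1}-\xi_{k_2}+\xi_{k-k_1+k_2}$. This is a trigonometric polynomial of fixed degree with a coefficient of modulus one. The Remez sublevel-set inequality gives $\nu_k^0([-x,x])\lesssim x^b$ for some $b\in(0,1)$.

Testing (S4) against a Fejér kernel gives $\nu_k([-x,x])\lesssim x^b+U^{1/3}x^{-7}$. Apply this at $x^{1/30}$ and decrease $b$. We obtain

$$
\nu_k([-x,x])\lesssim x^b\qquad(x\ge U).
$$

*The momentum integral.* Fix a small $\delta>0$ and divide the zone into three parts.

- For $|\xi_k|<U$, split $B_k$ at $|\mathcal L|=\sqrt U$. This gives $|J_k|\lesssim U^{b/4}+\sqrt U$. By (S1), these modes contribute $o(U)$.
- For $U\le|\xi_k|\le\delta$, we have $|J_k|\lesssim U|\xi_k|^{b-1}$. These modes contribute $O(U\delta^{b/2})$, as do the corresponding free modes.
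- For $|\xi_k|>\delta$, the kernel $\kappa$ is bounded, decays at infinity, and is equicontinuous away from $\omega=0$. Both measures have small mass near zero. So (S4) allows $\nu_k\to\nu_k^0$, with error $o(U)$.

Letting $U\to0$ and then $\delta\to0$ gives the replacement in (S3). Integration over $U$ yields $F(T,U)=F(T,0)-\frac12U^2A_\alpha(T)+o(U^2)$, uniformly in $T\le1$.

Since $F(T,0)$ is strictly concave, the maximizer of $F+Ts$ tends to $T_s$, uniformly in $s$. Continuity of $A_\alpha$ then gives $E(s,U)=E(s,0)-\frac12U^2A_\alpha(T_s)+o(U^2)$. Concavity in $U$ permits differentiation. ∎

### B. Proof of Theorem 1

Take $\eta=\alpha+T$ small and put $L=\ln(1/\eta)$. We first prove

$$
A_0(T)-A_\alpha(T)=\frac{\alpha^2L^2}{6\pi^6}+O(\alpha^2L^{3/2})\tag{S5}
$$

for $T>0$. The case $T=0$ follows by continuity.

Set $k=(P+Q,\,P-Q+\pi)$ and $(m,n)=(x+y,\,x-y)$. Up to a sign that drops out of $A_\alpha$, the Fourier kernel is $e^{i(mP+nQ)}$. A site is called even or odd according to the common parity of $m$ and $n$. The dispersion becomes $\xi=\epsilon+\phi$, with

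$$
\epsilon=v\sin Q,\qquad v=4\sin P,\qquad\phi=h-\alpha v^2/4,\qquad h=2\alpha-\mu .
$$

Let $g$ and $g+d_\pm$ be the transforms of $\gamma(\epsilon,\tau)$ and $\gamma(\epsilon\pm\phi,\tau)$. Hats denote functions of momentum. Using $Q\to Q+\pi$,

$$
A_\alpha=2\int_0^{\beta/2}d\tau\sum(g+d_+)^2(g+d_-)^2.\tag{S6}
$$

Norms $\|\cdot\|_q$ refer to this sum and integral. Put

$$
M=(1+|m|)(1+|n|),\qquad R=1/(2\eta),\qquad\lambda=h+T.
$$

The *inner* region is $M,\tau\le R$, and the rest is *outer*. The number of sites with $M\le X$ is $\lesssim X\ln(2X)$.

For $x\ge0$, the even and odd parts of $\gamma$ are

$$
\gamma_e=\tfrac12e^{-\tau x}+f(x)\sinh\tau x,\qquad\gamma_o=\tfrac12e^{-\tau x}-f(x)\cosh\tau x.\tag{S7}
$$

Let $p(x)=\tau e^{-\tau|x|/4}+\beta e^{-\beta|x|/4}$. Differentiation in $x$ gives

$$
|\gamma'|+|x\gamma_o''|\lesssim p,\qquad|\gamma''|\lesssim\beta p,\qquad|\gamma_e'|\lesssim\tau,\qquad|\gamma_e''|\lesssim\tau p .
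$$

Since $\int p\lesssim1$ and $|x|p\lesssim1$,

$$
\int dQ\,p(v\sin Q+x)\lesssim1/|v|\qquad(|x|\le|v|/2).\tag{S8}
$$

**Step 1: the van Hove offset.** Half filling means $\int dP\,N(\phi)=0$, where

$$
N(x)=\int\frac{dQ}{2\pi}\big[\tfrac12-f(v\sin Q+x)\big].
$$

This function is odd and increasing, so $0<h<4\alpha$. It always obeys $|N|\lesssim\min(1,\beta|x|)$. For $|v|\ge C(|x|+T)$,

$$
N(x)=\frac{x}{\pi|v|}\Big[1+O\big((|x|+T)^2/v^2\big)\Big].
$$

Splitting the $P$ integral at a large multiple of $\lambda$ gives $h[\ln(1/\lambda)+O(1)]=4\alpha[1+O(\eta)]$. It follows that $\eta/L\lesssim\lambda\lesssim\eta$, and

$$
h=\frac{4\alpha}L\Big[1+O\Big(\frac{\ln L}L\Big)\Big].\tag{S9}
$$

**Step 2: decay of $g$.** On even sites, $g$ is a multiple of $\iint_{[0,\pi/2]^2}\cos mP\cos nQ\,\gamma_e(\epsilon)$. On odd sites it has the same form with sines and $\gamma_o$.

Each term in (S7) has $j$th derivative $\lesssim q^je^{-qx/4}$ for $j\le3$, with $q=\tau$ or $q=\beta$. Let $I(v)$ be the $Q$ integral of such a term. Direct estimation, together with one or two integrations by parts, gives

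$$
|I|\lesssim\frac1{1+|n|+qv},\qquad|I'|\lesssim\frac q{(1+|n|+qv)^2}.
$$

Integrate the first bound over $P\le1/(1+|m|)$, and integrate by parts in $P$ beyond that point. The result is $\lesssim\ln(2+q/M)/(q+M)$. Hence

$$
|g|\lesssim\frac{\ln(2+\tau/M)}{\tau+M}\lesssim M^{-1/8}(\tau+M)^{-7/8},\qquad\|g\|^4_{4,\rm out}\lesssim\eta^2L.\tag{S10}
$$

**Step 3: $d_\pm$ in the inner region.** Write $d_\pm=d^h_\pm+\psi_\pm$, where $d^h_\pm$ is the transform of $\gamma(\epsilon\pm h)-\gamma(\epsilon)$.

For $|v|\ge4h$, (S8) gives $\int dQ\,|\hat\psi_\pm|\lesssim\alpha|v|$. For all $v$, this integral is $\lesssim(\alpha|v|)^{1/2}$. Indeed, $\gamma$ has bounded variation, and an energy interval of length $y$ has $Q$-measure $\lesssim(y/|v|)^{1/2}$. Thus $\int_k|\hat\psi_\pm|\lesssim\alpha$, and Parseval's identity in $P$ gives $\sum_m\psi_\pm^2\lesssim\alpha^2$. With (S10),

$$
\|g\psi_\pm\|^2_{2,\rm in}\lesssim\alpha^2\sum_{|n|\le R}\frac1{1+|n|}\lesssim\alpha^2L.\tag{S11}
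$$

Let $\rho_{\mathbf r}(\epsilon)$ be the transform of $\delta(\epsilon-v\sin Q)$, so that $\rho_0$ is the density of states. We claim

$$
\rho_{\mathbf r}(\epsilon)=\frac{1_{\rm even}}{2\pi^2}\ln\frac1{M|\epsilon|}+O\big(1+M|\epsilon|\ln(2+1/|\epsilon|)\big).\tag{S12}
$$

For odd sites, $|\sin mP\sin nQ|\le M|\epsilon|/4$ gives $|\rho_{\mathbf r}|\lesssim M|\epsilon|\rho_0$, which suffices. For $M|\epsilon|\ge1$, the claim follows from $|\rho_{\mathbf r}|\le\rho_0$.

In the remaining case, cut the energy contour where $(1+|m|)\sin P=(1+|n|)\sin Q$, say at $P=P_1$. On the arc $P\ge P_1$, replacing $\cos nQ/\cos Q$ by $1$ costs $O(1)$. This arc then contributes

$$
\frac1{2\pi^2}\int_{P_1}^{\pi/2}\frac{\cos mP}{\sin P}\,dP=\frac1{4\pi^2}\ln\frac1{M|\epsilon|}+O(1).
$$

The other arc contributes the same amount, proving (S12).

Now use

$$
d_\pm^h=\pm\int_0^hdx\int d\epsilon\,\rho_{\mathbf r}(\epsilon)\,\gamma'(\epsilon\pm x),\qquad\gamma'(y)=-f'(y)e^{-\tau y}-\tau\gamma(y).
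$$

Averaged over $x$, the function $p(\epsilon\pm x)$ has bounded mass and height $\lesssim1/\lambda$. Hence $\int_k|\hat d_\pm^h|\lesssim hL\lesssim\alpha$.

In the inner region, the term $-\tau\gamma$ therefore contributes $\lesssim h\tau(|g|+\alpha)\lesssim h\ln(2+\tau/M)$. Replacing $e^{-\tau y}$ by $1$ in the other term costs $O(h\tau\eta L)$. The average of $-f'$ is a probability density of height $\lesssim1/\lambda$, with exponential tails on the scale $\lambda$. So (S12) gives the leading term $\pm1_{\rm even}(h/2\pi^2)\ln(1/\lambda M)$.

Define

$$
\bar d=1_{\rm even}1_{\rm in}\,\frac h{2\pi^2}\ln\frac R{1+\tau}.
$$

We have shown that, in the inner region,

$$
|d^h_\pm\mp\bar d|\lesssim h\Big[\ln L+\Big|\ln\frac{1+\tau}M\Big|+(\tau+M)\eta L\Big].
$$

Multiply by $g$, square, and use (S10). The three terms give $O(h^2L^2\ln^2L)$, $O(h^2L^2)$, and $O(h^2L^3)$. Together with (S11), this proves $\|g(d_\pm\mp\bar d)\|^2_{2,\rm in}\lesssim\alpha^2L$.

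**Step 4: the outer region.** Put $z=d_++d_-$. Hausdorff–Young gives $\sum|X|^4\le\sup|\hat X|\,(\int_k|\hat X|)^3$. From Step 3 and (S1),

$$
\sup|\hat d_\pm|\lesssim\min(1,\alpha\beta),\qquad\int_k|\hat d_\pm|\lesssim\min\big(\alpha,\ln(2+\tau)/\tau\big).
$$

For $T\ge\alpha$, Taylor's theorem also gives $\sup|\hat z|\lesssim\alpha^2\beta^2$ and $\int_k|\hat z|\lesssim\alpha^2\beta L$. Integrating over $\tau$, separately for $T\le\alpha$ and $T\ge\alpha$, we obtain

$$
\|d_\pm\|_4^4\lesssim\alpha^4\eta^{-2}L,\qquad\|z\|_4\lesssim\alpha^2\eta^{-3/2}L^{3/4}.\tag{S13}
$$

Hölder's inequality and (S10) now extend Step 3 to all sites and times:

$$
\|g(d_\pm\mp\bar d)\|_2\lesssim\alpha L^{1/2}.\tag{S14}
$$

They also give $\|g^3z\|_{1,\rm out}\lesssim\alpha^2L^{3/2}$.

**Step 5: the term $g^3z$ in the inner region.** Let $z_n(P,\tau)$ be the $n$th Fourier coefficient of $\hat z$ in $Q$. Put $v_*=|v|+|\phi|+T$, so that $v_*\gtrsim|v|+\lambda$. We claim

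$$
|z_n|\lesssim\phi^2\left(\frac\tau{v_*}+1_{n\,\rm odd}\frac{|n|}{v_*^2}\right).\tag{S15}
$$

For even $n$, only the second difference of $\gamma_e$ enters. It is always $\lesssim\tau\min(|\phi|,\beta\phi^2)$. For $|v|\ge2|\phi|$, its $Q$ integral is $\lesssim\phi^2\tau/|v|$ by (S8).

For odd $n$, the second difference of $\gamma_o$ enters, multiplied by $\sin nQ$. It is always $\lesssim\min(1,\beta^2\phi^2)$. For $|v|\ge4|\phi|$, use $|\sin nQ|\le|n\epsilon/v|$. The range $|\epsilon|\le2|\phi|$ contributes $O(|n|\phi^2/v^2)$ directly. The rest obeys the same bound, by $|x\gamma_o''|\lesssim p$ and (S8). This proves (S15).

The inner sum is $\sum_n\int d\tau\int\frac{dP}{2\pi}\,\sigma_nz_n$, where $\sigma_n=\sum_{m:\,M\le R}g^3e^{imP}$. In (S15), use $\phi^2\lesssim\alpha^2v^4+h^2$.

For the first part, Parseval and (S10) give $\|\sigma_n\|_{L^2(dP)}\lesssim(1+|n|)^{-1/2}(\tau+1+|n|)^{-5/2}$. Its contribution is therefore

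$$
\lesssim\alpha^2\sum_{|n|\le R}\int_0^\infty\frac{d\tau}{(1+|n|)^{1/2}(\tau+1+|n|)^{3/2}}\lesssim\alpha^2L .
$$

For the second part, note that $g$ is odd in $m$ when $n$ is odd, so $|\sigma_n|\lesssim|v|\sum_m|m||g|^3$. Since $\int dP/v_*\lesssim L$, the contribution is

$$
\lesssim h^2L\,\|(\tau+M)g^3\|_{1,\rm in}\lesssim h^2L^3\lesssim\alpha^2L .
$$

**Step 6: the leading term.** Expanding (S6),

$$
A_\alpha-A_0=2\int d\tau\sum\big[2g^3z+2g^2d_+d_-+g^2z^2+2gzd_+d_-+d_+^2d_-^2\big].
$$

Steps 4 and 5 bound the first term by $O(\alpha^2L^{3/2})$. Equations (S13) and (S14) bound the last three by $O(\alpha^2L)$.

For the second term, Parseval's identity and $\rho_0=\ln(1/|\epsilon|)/2\pi^2+O(1)$ give, for $1\le\tau\le R$,

$$
\sum_{\rm even}g^2=\int d\epsilon\,\rho_0\gamma_e^2=\frac{\ln\tau}{8\pi^2\tau}+O\Big(\frac1\tau+\tau\eta^2L\Big).
$$

By (S10), sites with $M>R$ contribute only $O(L)$ to the following bracket. Using (S9),

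$$
\|g\bar d\|_2^2=\frac{h^2}{4\pi^4}\Big[\frac{L^4}{96\pi^2}+O(L^3)\Big]=\frac{\alpha^2L^2}{24\pi^6}+O(\alpha^2L\ln L).
$$

By (S14), the second term equals $-4\|g\bar d\|_2^2+O(\alpha^2L^{3/2})$. This proves (S5).

**Step 7: fixed entropy.** First, $|A_0'(T)|\lesssim T\ln^3(1/T)$. To see this, differentiate (S7) at fixed $\tau$, and use $|\rho_{\mathbf r}|\lesssim\rho_0\min(1,M|\epsilon|)$ on odd sites. This gives

$$
|\partial_Tg|\lesssim T\ln(1/T)\,[\tau+\min(M,\beta)].
$$

Summing against $|g|^3$ with (S10) adds two logarithms. The endpoint $\tau=\beta/2$ contributes $O(T\ln(1/T))$.

Let $S_\alpha(T)$ be the free entropy. Then $S_0\asymp T\ln(1/T)$, $S_0'\asymp\ln(1/T)$, and $S_\alpha\lesssim T\ln(1/T)$. Choose $T,T'$ with $S_\alpha(T)=S_0(T')=s$.

Suppose $T\ge h$. At fixed $P$, the $Q$-averaged entropy is even in the energy shift $\phi$. Its second derivative is $\lesssim\beta^2$ for $|v|\lesssim T$. For larger $|v|$ it is $\lesssim T/|v|^3$, as one sees by moving both derivatives onto the density $(v^2-\epsilon^2)^{-1/2}$ away from its edges. Hence

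$$
|S_\alpha(T)-S_0(T)|\lesssim\int\frac{\phi^2T\,dP}{(|v|+T)^3}\lesssim\frac{h^2}T+\alpha^2T .
$$

This gives $T'\asymp T$, $s\asymp TL$, and $|T'^2-T^2|\lesssim\alpha^2/L^2$.

Suppose instead that $T<h$. Then $s\lesssim h\ln(1/h)\lesssim\alpha$, so $T'\lesssim h$.

In both cases, $|A_0(T)-A_0(T')|\lesssim\alpha^2L$ and $\ell=L+O(\ln L)$. The Lemma gives

$$
D_\alpha-D_0=u\,[A_0(T')-t_\alpha A_\alpha(T)]+o(u).
$$

Equation (S5) and $t_\alpha=1+O(\alpha^2)$ now prove Eq. (2). ∎

The error estimates also hold when the sum is restricted to a fixed finite set of sites. On such a set, $\|g\bar d\|_2^2=O(\alpha^2)$. This proves the statement about locality in the main text.

### C. Proof of Theorem 2

Use units $t_\alpha=1$, and let $K$ and $V$ be the hopping and interaction operators. The convergent high-temperature series begins

$$
\beta F=-\ln4-a\beta^2+O(\beta^4),
$$

so $\varsigma=a\beta^2+O(\beta^4)$. By the Legendre transform, a change $C\beta^j+O(\beta^{j+1})$ in $F$, with $j\ge3$, changes $E$ by

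$$
C(\varsigma/a)^{j/2}+O(\varsigma^{(j+1)/2}).\tag{S16}
$$

The remainder is analytic in $\sqrt\varsigma$ and $u$, so it can be differentiated in $u$.

At $\mu=0$, particle-hole conjugation shows that $\ln Z$ is even in $K$. It also shows that the deviation from half filling is odd in $K$. That deviation has no linear term, so restoring half filling changes $\ln Z$ only at order $K^6$.

Terms quadratic in $K$ depend on the lattice only through $\sum_jt_{ij}^2=4$. The term $K^4V$ vanishes, because the one-spin trace of $K^j\delta n$ is zero for even $j$ and for $j=1$. Through order $\beta^5$, the only lattice dependence of $\ln Z$ per site is therefore the free term $-\beta^4m_4/96$. Here

$$
m_4=\frac{36+48\alpha^2+6\alpha^4}{(1+\alpha^2/2)^2}=36+\frac{3\alpha^2(4-\alpha^2)}{(1+\alpha^2/2)^2}
$$

is the fourth moment of the band. Apply (S16) with $j=3$ and $C=(m_4-36)/96$. Differentiating in $u$ gives Eq. (3). ∎

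### D. Proof of Theorem 3 and the sum rules

**(a)** The Dyson series factorizes over spin, so $Z(\mu,U)=\sum_j(-U)^jZ_j$. Each $Z_j$ is a sum and integral of the square of a one-spin trace containing $j$ factors $\delta n$. These traces are real, so $Z_j\ge0$ [12]. Thus $Z(\mu,U)\le Z(\mu,-U)$ for $U>0$. Both Legendre transforms, in $\mu$ and in $T$, preserve the resulting order of free energies. This gives Eq. (4).

**(b)** For finite-range hopping and $T>0$, the linked-cluster series in $U$ converges in a disc independent of the volume [15]. The bounds are locally uniform in $T$ and $\mu$, and the sum is smooth in these parameters.

At half filling the first-order term vanishes, and the shifts of $\mu$ and $T$ are $O(U^2)$. By stationarity, these shifts affect $E$ only at order $U^4$. Hence

$$
E=E(s,0)-\tfrac12A_\alpha U^2+\tfrac16YU^3+O(U^4),
$$

$$
Y=\sum_{\mathbf r,\mathbf r'}\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\,\big\langle\mathcal T\,\delta n_{\mathbf r}(\tau)\,\delta n_{\mathbf r'}(\tau')\,\delta n_0\big\rangle_0^2 ,
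$$

where the average is over one free spin species at temperature $T_s$. It follows that $W=YU^2+O(U^4)$.

On an elementary triangle at equal times, the correlator is $2b_1^2b_2$. Here $b_1$ and $b_2$ are the expectations $\langle c_i^\dagger c_j\rangle_0$ on an edge and on a diagonal.

The half-filled free energy of the free gas is even in $t$ and in $t'$ separately, by a sublattice sign change and particle-hole conjugation. It is also strictly concave in each, since its second derivative is minus a nonzero variance with weight $-f'$. Its first derivatives, which are proportional to $b_1$ and $b_2$, therefore do not vanish for $t,t'>0$. Continuity in the time arguments gives $Y>0$.

**(c)** At $\mu=0$, a one-spin trace with an odd number of factors $\delta n$ is odd in $K$ and has no linear term. The part of $\beta F$ odd in $U$ therefore starts at order $(\beta K)^6$. Restoring half filling does not lower this order, by Sec. C. By (b), the odd part also starts at order $(\beta U)^3$.

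Since $b_1$ and $b_2$ are asymptotic to $\beta t/4$ and $\beta t'/4$, the triangle term shows that $Y/\beta^8$ has a positive limit as $\beta\to0$. In units $t_\alpha=1$, this gives

$$
F(T,U)-F(T,-U)=C_\alpha u^3\beta^8+O(\beta^9),\qquad C_\alpha>0 .
$$

Apply (S16), and use $\partial_u(u^3a^{-4})=u^2a^{-5}(3-5u^2/32)$. This is Eq. (5). ∎

**Sum rules.** Let $E_{\rm at}(s)$ be the energy at zero hopping and $|U|=1$. It is the same for both signs of $U$. Product states with zero kinetic energy attain it, so $E(s,\pm U)\le UE_{\rm at}$.

Any limit of minimizing states as $U\to\infty$ has entropy at least $s$ and attains $E_{\rm at}$. For $s\ge\ln2$, subadditivity of entropy forces this limit to be a product state. For $s\le\ln2$, it has only singly occupied sites in the repulsive case, and none in the attractive case. In each case its kinetic energy vanishes.

Therefore $E(s,\pm U)-UE_{\rm at}(s)\to0$. Integrating $D-\frac14=\partial_UE$ gives both identities in Eq. (6). ∎

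## References

1. J. E. Hirsch, Phys. Rev. B **31**, 4403 (1985).
2. W. Hofstetter and D. Vollhardt, arXiv:cond-mat/9802233.
3. M. Xu *et al.*, Nature **620**, 971 (2023).
4. C.-C. Chang, R. T. Scalettar, E. V. Gorelik, and N. Blümer, Phys. Rev. B **88**, 195121 (2013).
5. M. Laubach, R. Thomale, C. Platt, W. Hanke, and G. Li, arXiv:1401.8198; G. Li *et al.*, arXiv:1211.5093.
6. J. Kokalj and R. H. McKenzie, Phys. Rev. Lett. **110**, 206402 (2013).
7. A. Wietek *et al.*, Phys. Rev. X **11**, 041013 (2021).
8. V. Bach and J. Poelchau, J. Math. Phys. **38**, 2072 (1997); J. Wojtkiewicz and P. H. Chankowski, arXiv:2209.02361.
9. W. Metzner and D. Vollhardt, Phys. Rev. Lett. **62**, 324 (1989). For related van Hove logarithms in the second-order self-energy, see J. Feldman and M. Salmhofer, arXiv:0706.1788.
10. M. Gall *et al.*, Phys. Rev. Lett. **124**, 010403 (2020).
11. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
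12. E. Burovski, N. Prokof'ev, B. Svistunov, and M. Troyer, New J. Phys. **8**, 153 (2006).
13. F. Werner, O. Parcollet, A. Georges, and S. R. Hassan, Phys. Rev. Lett. **95**, 056401 (2005).
14. H. Mori, Prog. Theor. Phys. **33**, 423 (1965).
15. W. Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008); Y. Kashima, arXiv:0904.0874.
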